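\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{assumptionA}{Assumption (A)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\top}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\Pol}{\mathrm{Pol}_r}
\newcommand{\norm}[1]{\|#1\|}

\title{A short proof of optimal adaptation in the single-index model using leverage scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ga\"iffas and Lecu\'e (2007) estimate a single-index regression function at the rate $n^{-2s/(2s+1)}$, with unknown index and unknown smoothness $s$, by aggregating local polynomial estimators over a lattice of directions. We give a short, self-contained proof for the same estimator. The error of a truncated local fit at a point is bounded by the leverage of that point in its window, and the leverages are summed by a deterministic covering argument. No empirical process bound, eigenvalue estimate or change of measure is used, and the design only has to be bounded with atomless projections. We also determine when the original lattice is fine enough. It always is if the minimal smoothness is at most one, but it must be refined for larger values.
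\end{abstract}

\section{Introduction}

An $s$-H\"older regression function of $d$ variables can be estimated at the rate $n^{-2s/(2s+d)}$ in mean integrated squared error, and no faster. The single-index model avoids this dependence on $d$ by letting the covariates act through one unknown linear form. \citet[Question~2]{stone} asked whether the univariate rate $n^{-2s/(2s+1)}$ is then attainable.

We observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\R^d\times\R$ with
\begin{equation}\label{eq:model}
Y=g(X)+\sigma(X)\varepsilon ,
\end{equation}
where $\varepsilon$ is standard Gaussian and independent of $X$, and $0<\sigma_0<\sigma(X)\le\sigma_1$. The single-index constraint is
\begin{equation}\label{eq:SI}
g(x)=f(\vartheta\T x),\qquad \vartheta\in S_+^{d-1}:=\{v\in\R^d:\ \norm{v}_2=1,\ v_d\ge0\}.
\end{equation}
The link $f$ belongs to the class $H^Q(s,L)$ of functions on $\R$ such that $|f|\le Q$ and
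\[
|f^{(\lfloor s\rfloor)}(y)-f^{(\lfloor s\rfloor)}(y')|\le L|y-y'|^{s-\lfloor s\rfloor}\qquad(y,y'\in\R),
\]
where $\lfloor s\rfloor$ is the largest integer strictly below $s$.

\citet{GL}, cited below as GL, answered Stone's question with an aggregate of local polynomial estimators (LPE) that adapts to both $\vartheta$ and $s$. Other estimators have been analysed by other means: least squares in \citet[Chapter~22]{GKKW}, general model selection theorems in \citet{BB}, a selection rule for kernel estimators in \citet{LS}, and piecewise polynomials along an estimated index in \citet{LMV}.

Most of the proof in GL concerns the LPE. The random bandwidth is compared with a deterministic one through the Vapnik--Chervonenkis inequalities. The smallest eigenvalue of the local Gram matrix is bounded through Haussler's inequality and covering numbers. The risk is integrated near the zeros of the design density, and a likelihood ratio transfers the result from the true index to a lattice point.

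This paper replaces these four steps by two elementary lemmas. The first bounds the error at a new point by the leverage of that point in its window, even if the direction is slightly wrong. The second bounds the sum of the leverages for every configuration of points. Exchangeability does the rest. The resulting Theorem~\ref{thm:UB} is non-asymptotic and needs no design density. It also exposes two necessary corrections to the tuning in the original statement, which are discussed in Section~\ref{sec:bounds}.

The use of leverages together with exchangeability comes from linear regression. It is due to \citet{FW}, and \citet{MVZ}, the closest work to ours in method, applied it to truncated least squares; see also \citet{YKT} for series estimators. In those papers there is a single least squares fit, so the leverages sum to at most the dimension. Here each point has its own data-dependent window, and the windows overlap. Our contribution is to carry the method over to this setting, by a Vitali-type selection of windows (Lemma~\ref{lem:sum}). The aggregation step is a standard exponential moment argument, in the manner of \citet{barron} and \citet{zhang}. The lower bound, included for completeness, follows Assouad's method \citep[Chapter~2]{tsybakov}.

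\section{Construction of the procedure}

The procedure is that of GL. The first $m$ observations form the training sample and the other $n-m$ form the learning sample. We fix $0<\smin\le\smax$ and an integer $r\ge\smax-1$, and write $\Pol$ for the polynomials of degree at most $r$.

\subsection{Weak estimators: local polynomials along a direction}

Let $\lambda=(v,t)$ consist of a direction and a trial smoothness. Put $Z_i:=v\T X_i$ and $\kappa:=\sigma_1^2/L^2$. If $N(z,h)$ counts the $i\in\{1,\dots,m\}$ with $|Z_i-z|\le h$, the bandwidth at $z$ is
\begin{equation}\label{eq:H}
H(z):=\min\{h\in(0,1):\ h^{2t}N(z,h)\ge\kappa\},
\end{equation}
with $H(z):=1$ if the set is empty. Let $\bar P\in\Pol$ minimize
\[
\sum_{i=1}^m\big(Y_i-P(Z_i)\big)^2\,\mathbf 1_{|Z_i-z|\le H(z)} .
\]
Set $\bar f(z):=\bar P(z)$ if the minimizer is unique, and $\bar f(z):=0$ otherwise. The weak estimator is
\[
\bar g^{(\lambda)}(x):=\tau_Q\big(\bar f(v\T x)\big),\qquad \tau_Q(y):=\max(-Q,\min(Q,y)).
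\]

\subsection{Aggregation over directions and smoothness}

Let $\Lambda:=\bar S\times G$. Here $G$ is the grid of $[\smin,\smax]$ that starts at $\smin$ and has step $1/\log n$, and $\bar S\subset S_+^{d-1}$ is a lattice with step $\Delta\in(0,1]$. The upper bound uses only two properties of the lattice: for a constant $c_d$, every point of $S_+^{d-1}$ is within $c_d\Delta$ of $\bar S$, and $|\bar S|\le(c_d/\Delta)^{d-1}$. Given any temperature $T>0$, the estimator is
\begin{equation}\label{eq:agg}
\hat g:=\sum_{\lambda\in\Lambda}w_\lambda\bar g^{(\lambda)},\qquad
w_\lambda\propto\exp\Big(-T\sum_{i=m+1}^n\big(Y_i-\bar g^{(\lambda)}(X_i)\big)^2\Big),\qquad\sum_{\lambda\in\Lambda} w_\lambda=1 .
\end{equation}

\section{Main results}

We write $\norm{\cdot}$ for the norm of $L^2(P_X)$, where $P_X$ is the law of $X$.

\begin{assumptionA}
There is $R>0$ such that $\norm{X}_2\le R$ almost surely, and $v\T X$ has no atom for any $v\in S_+^{d-1}$.
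\end{assumptionA}

Assumption (D) of GL asks that every $v\T X$ have a continuous, compactly supported density, with further conditions on its zeros. It implies (A), since the coordinate vectors lie in $S_+^{d-1}$.

\subsection{Upper and lower bounds}\label{sec:bounds}

\begin{theorem}\label{thm:UB}
Assume \textup{(A)}, and let $n\ge3$ and $1\le m<n$. For every $s\in[\smin,\smax]$,
\begin{equation}\label{eq:UB}
\sup_{\vartheta\in S_+^{d-1}}\ \sup_{f\in H^Q(s,L)}E\norm{\hat g-g}^2\le C_1\big(m^{-2s/(2s+1)}+\Delta^{2(s\wedge1)}\big)+C_2\frac{\log|\Lambda|}{n-m},
\end{equation}
where $C_1$ depends only on $\sigma_1,L,Q,r,\smin,d,R$, and $C_2:=4(T^{-1}+4\sigma_1^2+2Q^2)$.

In particular, suppose that
\begin{equation}\label{eq:split}
c_0n\le m\le n-n(\log n)^{-\alpha}
\end{equation}
for some $c_0,\alpha>0$, and that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $\Delta=(n\log n)^{-1/(2\smin)}$ and $\smin\le1+1/(2s)$;
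\item[\textup{(b)}] $\Delta=(n\log n)^{-1/(2(\smin\wedge1))}$.
\end{itemize}
Then, for $n$ large enough, the left side of \eqref{eq:UB} is at most $Cn^{-2s/(2s+1)}$, where $C$ depends only on $C_1$ and $c_0$.
\end{theorem}

The rate cannot be improved.

\begin{theorem}\label{thm:LB}
Let $s,L,Q>0$, and let $\vartheta\T X$ have a continuous density. There is $c>0$ such that, for all $n$ and all estimators $\tilde g$,
\[
\sup_{f\in H^Q(s,L)}E\norm{\tilde g-g}^2\ge c\,n^{-2s/(2s+1)} .
\]
\end{theorem}

The second part of Theorem~\ref{thm:UB} is Theorem~1 of GL, under a weaker assumption on the design. We list the tuning constants $Q,r,c_0$ among the parameters of $C$. They are implicit in GL, where $Q$ enters through their Theorem~3. Our statement also contains two conditions that are missing from theirs, and neither can be dropped.

The first is $m\ge c_0n$, which their proof uses as well. If $d=1$ and $\smin=\smax$, then $\hat g$ depends on only $m$ observations, so Theorem~\ref{thm:LB} shows that this condition is needed.

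The second concerns the lattice. GL take the step in (a) for every $\smin$, and bound $|f(y)-f(y')|$ by a multiple of $|y-y'|^{\smin}$. That bound requires $\smin\le1$, in which case (a) holds for all $s$ and coincides with (b). The next result shows that (a) is exactly the range in which their step works. Outside it, (b) gives the optimal rate.

\begin{proposition}\label{prop:mesh}
Let $X$ be uniform on the unit disc of $\R^2$, a design that satisfies \textup{(D)}. Let $\Delta=(n\log n)^{-1/(2\smin)}$ and, as in GL, let $\bar S$ consist of the points of $S_+^1$ whose polar angle is a multiple of $\eta:=\arccos(1-\Delta^2/2)$. Assume \eqref{eq:split}. If $s\in[\smin,\smax]$ and $\smin>1+1/(2s)$, then
\[
n^{2s/(2s+1)}\sup_{\vartheta\in S^1_+}\ \sup_{f\in H^Q(s,L)}E\norm{\hat g-g}^2\longrightarrow\infty .
\]
\end{proposition}

\subsection{A result for the LPE under misspecification}

The following bound allows the regression function to differ from a function of $v\T x$. This is why no change of measure is needed.

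\begin{theorem}\label{thm:LPE}
Assume \textup{(A)} and \eqref{eq:model}. Let $\smin\le t\le s\le r+1$ and $v\in S_+^{d-1}$. Suppose that $|g(X)-f(v\T X)|\le\delta$ almost surely for some $f\in H^Q(s,L)$. Then, for all $m\ge1$,
\[
E\norm{\bar g^{(v,t)}-g}^2\le C\big(m^{-2t/(2t+1)}+\delta^2\big),
\]
where $C$ depends only on $\sigma_1,L,Q,r,\smin,R$.
\end{theorem}

\subsection{Oracle inequality}

\begin{theorem}\label{thm:oracle}
Assume \eqref{eq:model} with $|g|\le Q$. Let the $\bar g^{(\lambda)}$ in \eqref{eq:agg} be deterministic functions bounded by $Q$, and put $e_\lambda:=\norm{\bar g^{(\lambda)}-g}^2$. Then
\[
E\sum_{\lambda\in\Lambda}w_\lambda e_\lambda\le4\min_{\lambda\in\Lambda}e_\lambda+C_2\frac{\log|\Lambda|}{n-m}.
\]
\end{theorem}

\section{Proofs}

The letter $C$ denotes constants with the dependence allowed in the statement being proved. We use Taylor's formula in the following form. If $f\in H^Q(s,L)$ and $s\le r+1$, the Taylor polynomial $P_z$ of degree $\lfloor s\rfloor$ of $f$ at $z$ lies in $\Pol$, and
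\begin{equation}\label{eq:taylor}
|f(y)-P_z(y)|\le L|y-z|^s .
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:UB}}

We have $|f(y)-f(y')|\le C|y-y'|^{s\wedge1}$. For $s\le1$ this is the definition. For $s>1$, \eqref{eq:taylor} gives $|P_z|\le Q+L$ on $[z-1,z+1]$, so $|f'(z)|=|P_z'(z)|\le C$ by equivalence of norms on $\Pol$. Hence, for any $v\in\bar S$, Theorem~\ref{thm:LPE} applies with $\delta=C\norm{v-\vartheta}_2^{s\wedge1}$.

Choose $t\in G$ with $s-1/\log n\le t\le s$. Since $s\mapsto2s/(2s+1)$ is $2$-Lipschitz, $m^{-2t/(2t+1)}\le e^2m^{-2s/(2s+1)}$. Put $U:=\sum_\lambda w_\lambda\norm{\bar g^{(\lambda)}-g}^2$. Theorem~\ref{thm:oracle}, applied conditionally on the training sample, and Theorem~\ref{thm:LPE} give
\begin{equation}\label{eq:U}
EU\le C\big(m^{-2s/(2s+1)}+\norm{v-\vartheta}_2^{2(s\wedge1)}\big)+C_2\frac{\log|\Lambda|}{n-m}\qquad(v\in\bar S).
\end{equation}
By convexity $\norm{\hat g-g}^2\le U$. Taking $v$ nearest to $\vartheta$ proves \eqref{eq:UB}.

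Under \eqref{eq:split} and either (a) or (b), the last term of \eqref{eq:UB} is $O((\log n)^{1+\alpha}/n)$, which is negligible. In case (b), and in case (a) with $\smin\le1$, we have $\Delta^{2(s\wedge1)}\le1/n$. In case (a) with $\smin>1$, we have $\Delta^2\le n^{-1/\smin}\le n^{-2s/(2s+1)}$. \qed

\subsection*{Proof of Theorem~\ref{thm:LB}}

Take an interval $J$ with $0<|J|\le1$ on which the density of $\vartheta\T X$ lies between two positive constants. Cut it into $M:=\lceil n^{1/(2s+1)}\rceil$ intervals $[z_k,z_k+h]$. Fix a smooth $\varphi\ne0$ supported in $[0,1]$, and put
\[
\varphi_k(y):=ah^s\varphi\big((y-z_k)/h\big),\qquad\psi_k(x):=\varphi_k(\vartheta\T x).
\]
The $\psi_k$ are orthogonal in $L^2(P_X)$. For a small constant $a>0$, the links $\sum_k\omega_k\varphi_k$ with $\omega\in\{0,1\}^M$ all belong to $H^Q(s,L)$, and $c'/n\le\norm{\psi_k}^2\le\sigma_0^2/n$ for some $c'>0$.

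Changing one $\omega_k$ changes the law of the sample by at most $n\norm{\psi_k}^2/(2\sigma_0^2)\le1/2$ in Kullback--Leibler divergence. By Pinsker's inequality, the change in total variation is at most $1/2$. Put $\tilde\omega_k:=\langle\tilde g,\psi_k\rangle/\norm{\psi_k}^2$. Since $x^2+(x-1)^2\ge1/2$, the average over $\omega$ of $E(\tilde\omega_k-\omega_k)^2$ is at least $1/8$. Bessel's inequality gives $\norm{\tilde g-g}^2\ge\sum_k\norm{\psi_k}^2(\tilde\omega_k-\omega_k)^2$, so the average risk is at least $c'M/(8n)$. \qed

\subsection*{Proof of Theorem~\ref{thm:LPE}}

Let $X_0$ be a further independent copy of $X$, and let $Z_0:=v\T X_0$. By (A), the set $A:=\{Z_0,\dots,Z_m\}$ almost surely consists of $m+1$ distinct points of $[-R,R]$. For $z\in A$, let $H_z$ be the bandwidth \eqref{eq:H} at $z$ computed from the other $m$ points, so that $H_{Z_0}=H(Z_0)$. The window $W_z:=A\cap[z-H_z,z+H_z]$ satisfies
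\begin{equation}\label{eq:window}
\kappa\wedge1\le|W_z|\,H_z^{2t}\le\kappa+3 .
\end{equation}
The lower bound follows from \eqref{eq:H} if $H_z<1$, and from $z\in W_z$ if $H_z=1$. For the upper bound, letting $h\uparrow H_z$ in \eqref{eq:H} shows that at most $\kappa H_z^{-2t}$ of the other points are at distance less than $H_z$ from $z$. It remains to count $z$ and the two endpoints, and $H_z\le1$.

The \emph{leverage} of a point $z$ in a finite set $B\ni z$ is
\begin{equation}\label{eq:lev}
\ell(z,B):=\max\Big\{P(z)^2:\ P\in\Pol,\ \sum_{y\in B}P(y)^2\le1\Big\}.
\end{equation}
Write $\ell_z:=\ell(z,W_z)$. The next two lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:point}
Almost surely,
\[
E\big[\big(\tau_Q(\bar f(Z_0))-f(Z_0)\big)^2\,\big|\,X_0,\dots,X_m\big]\le C\,\ell_{Z_0}\big(1+\delta^2H_{Z_0}^{-2t}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:sum}
For every interval $J$ of positive length and every $h>0$,
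\begin{equation}\label{eq:cells}
\sum_{z\in A\cap J,\ H_z\ge h}\ell_z\le(r+1)\lceil|J|/h\rceil .
\end{equation}
Moreover,
\begin{equation}\label{eq:weighted}
\sum_{z\in A}\ell_zH_z^{-2t}\le\frac{8(r+1)}{(\kappa\wedge1)(1-4^{-t})}\,(m+1).
\end{equation}
\end{lemma}

By Lemma~\ref{lem:point} and the exchangeability of $Z_0,\dots,Z_m$,
\[
E\norm{\bar g^{(v,t)}-g}^2\le2\delta^2+\frac{C}{m+1}\,E\sum_{z\in A}\ell_z\big(1+\delta^2H_z^{-2t}\big).
\]
Take $h:=m^{-1/(2t+1)}$ and use $1\le\mathbf 1_{H_z\ge h}+h^{2t}H_z^{-2t}$. By \eqref{eq:cells} with $J=[-R,R]$ and by \eqref{eq:weighted}, the last sum is at most $C/h+C(h^{2t}+\delta^2)(m+1)$. Since $1/(mh)=h^{2t}=m^{-2t/(2t+1)}$, the theorem follows. \qed

\begin{remark}
The proof works for any constant $\kappa>0$ in \eqref{eq:H}, with $C$ depending on $\kappa$, so $L$ and $\sigma_1$ need not be known. The convention $H(z)=1$ for an empty set in \eqref{eq:H}, a case that GL leave unspecified, is also immaterial. That case forces $N(z,1/2)<4^t\kappa$. This can happen for at most $\lceil4R\rceil(4^t\kappa+1)$ points of $A$, so it has probability $O(1/m)$ at $Z_0$.
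\end{remark}

\subsection*{Proof of Theorem~\ref{thm:oracle}}

Put $k:=n-m$, $\beta:=(4\sigma_1^2+2Q^2)^{-1}$ and
\[
\xi_\lambda:=\sum_{i=m+1}^n\Big[\big(Y_i-\bar g^{(\lambda)}(X_i)\big)^2-\big(Y_i-g(X_i)\big)^2\Big].
\]
Each summand is distributed as $u^2-2u\sigma(X)\varepsilon$, where $u:=\bar g^{(\lambda)}(X)-g(X)$. In particular $E\xi_\lambda=ke_\lambda$. We have $2\beta\sigma_1^2\le1/2$ and $\beta u^2/2\le1$, and $e^{-x}\le1-x/2$ on $[0,1]$. Therefore
\[
Ee^{-\beta(u^2-2u\sigma(X)\varepsilon)}=Ee^{-\beta u^2(1-2\beta\sigma(X)^2)}\le Ee^{-\beta u^2/2}\le1-\beta e_\lambda/4\le e^{-\beta e_\lambda/4}.
\]
Thus $Ee^{\beta(ke_\lambda/4-\xi_\lambda)}\le1$ for each $\lambda$. Summing over $\lambda$ and using Jensen's inequality,
\begin{equation}\label{eq:max}
E\max_\lambda\big(ke_\lambda/4-\xi_\lambda\big)\le\beta^{-1}\log|\Lambda| .
\end{equation}
Let $\lambda^*$ minimize $e_\lambda$. From $w_\lambda\le e^{-T(\xi_\lambda-\xi_{\lambda^*})}$ we get
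\[
\sum_\lambda w_\lambda\xi_\lambda\le\xi_{\lambda^*}+T^{-1}\sum_\lambda w_\lambda\log(1/w_\lambda)\le\xi_{\lambda^*}+T^{-1}\log|\Lambda| .
\]
Taking expectations and adding \eqref{eq:max} gives $\frac k4E\sum_\lambda w_\lambda e_\lambda\le ke_{\lambda^*}+(T^{-1}+\beta^{-1})\log|\Lambda|$. \qed

\subsection*{Proof of Proposition~\ref{prop:mesh}}

The hypothesis gives $s>1$ and $n^{-2s/(2s+1)}=o(\eta^2)$, since $\eta\sim\Delta$. Fix $f\in H^Q(s,L)$ with $f(y)=ay$ on $[-1,1]$ for some $a>0$. If $v$ makes an angle $\phi$ with $\vartheta$, the distance in $L^2(P_X)$ from $g$ to the functions of $v\T x$ is $\frac a2|\sin\phi|$. Indeed, given $v\T X$, the coordinate of $X$ orthogonal to $v$ is centred, and its unconditional second moment is $1/4$.

Let $v_0$ be a lattice point nearest to $(0,1)$. Take $\vartheta$ at an angle $\epsilon\eta$ from $v_0$, where $\epsilon\in(0,1/2)$ is fixed below. There are constants $b,B>0$, not depending on $\epsilon$, such that for $n$ large:
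\begin{itemize}
\item every function of $v_0\T x$ is at distance at least $b\epsilon\eta$ from $g$;
\item every weak estimator with direction $v\ne v_0$ is at distance at least $b\eta$ from $g$;
\item $U\le B\epsilon^2\eta^2$ with probability at least $1/2$, by \eqref{eq:U} with $v=v_0$ and Markov's inequality.
\end{itemize}
Let $\sum'$ run over the $\lambda$ with direction $v\ne v_0$. On the last event,
\[
{\sum}'w_\lambda\le\frac{U}{(b\eta)^2}\le\frac{B\epsilon^2}{b^2},\qquad
{\sum}'w_\lambda\norm{\bar g^{(\lambda)}-g}\le\frac U{b\eta}\le\frac{B\epsilon^2\eta}b .
\]
The triangle inequality gives $\norm{\hat g-g}\ge(1-B\epsilon^2/b^2)\,b\epsilon\eta-B\epsilon^2\eta/b$. For a small enough fixed $\epsilon$, this is at least $b\epsilon\eta/2$. Hence $E\norm{\hat g-g}^2\ge b^2\epsilon^2\eta^2/8$ for $n$ large. \qed

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection*{Proof of Lemma~\ref{lem:point}}

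Write $z:=Z_0$, $H:=H_z$ and $I:=\{i\ge1:Z_i\in W_z\}$. The squared error is always at most $4Q^2$. If $|I|\le r$, some $P\in\Pol$ equals $1$ at $z$ and vanishes at every $Z_i$, $i\in I$. Then $\ell_z=1$ and the claim holds.

If $|I|>r$, then $\sum_{i\in I}P(Z_i)\tilde P(Z_i)$ is an inner product on $\Pol$. So there is $K\in\Pol$ with
\begin{equation}\label{eq:repr}
\sum_{i\in I}K(Z_i)P(Z_i)=P(z)\qquad\text{for all }P\in\Pol .
\end{equation}
Taking $P=K$ gives $V:=\sum_{i\in I}K(Z_i)^2=K(z)$, and $V>0$ because $K\ne0$. Testing \eqref{eq:lev} with a multiple of $K$ yields
\begin{equation}\label{eq:V}
\ell_z\ge\frac{V^2}{V^2+V}\ge\frac{V\wedge1}2 .
\end{equation}

By \eqref{eq:repr} and the normal equations, $\bar f(z)=\sum_{i\in I}K(Z_i)\bar P(Z_i)=\sum_{i\in I}K(Z_i)Y_i$. Subtracting \eqref{eq:repr} for $P=P_z$,
\[
\bar f(z)-f(z)=\sum_{i\in I}K(Z_i)\big(b_i+\sigma(X_i)\varepsilon_i\big),\qquad b_i:=g(X_i)-P_z(Z_i).
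\]
By \eqref{eq:taylor} and $H\le1$, we have $|b_i|\le\delta+LH^t$. The Cauchy--Schwarz inequality and \eqref{eq:window} then give
\[
E\big[(\bar f(z)-f(z))^2\,\big|\,X_0,\dots,X_m\big]\le V\Big(\sigma_1^2+\sum_{i\in I}b_i^2\Big)\le CV\big(1+\delta^2H^{-2t}\big).
\]
Truncation does not increase the error, since $|f(z)|\le Q$, and it caps the squared error at $4Q^2$. We may therefore replace $V$ by $V\wedge1$, at the cost of enlarging $C$. Now apply \eqref{eq:V}. \qed

\subsection*{Proof of Lemma~\ref{lem:sum}}

By \eqref{eq:lev}, $\ell(z,B)$ can only decrease when $B$ grows. Also
\[
\sum_{z\in B}\ell(z,B)\le r+1 .
\]
Indeed, if $(P_j)$ is an orthonormal basis of the subspace of $\R^B$ formed by the restrictions of $\Pol$, then $\ell(z,B)=\sum_jP_j(z)^2$, and there are at most $r+1$ basis vectors.

Cut $J$ into $\lceil|J|/h\rceil$ intervals of length at most $h$, and let $B$ be the part of $A$ in one of them. If $z\in B$ and $H_z\ge h$, then $B\subset W_z$, so $\ell_z\le\ell(z,B)$. Summing over $z$ and over the intervals proves \eqref{eq:cells}.

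For \eqref{eq:weighted}, go through the points $z\in A$ in order of nondecreasing $H_z$. Keep $z$ if $W_z$ is disjoint from the windows of the points already kept. The set $A'$ of kept points satisfies $\sum_{y\in A'}|W_y|\le m+1$.

For each $z\in A$ there is $y\in A'$ with $H_y\le H_z$ and $W_y\cap W_z\ne\emptyset$, hence $|z-y|\le2H_z$. Assign $z$ to the pair $(y,k)$, where $k\ge0$ is the integer with $2^kH_y\le H_z<2^{k+1}H_y$. The points assigned to $(y,k)$ have bandwidth at least $h:=2^kH_y$ and lie in $[y-4h,y+4h]$. By \eqref{eq:cells}, their leverages sum to at most $8(r+1)$. Therefore
\[
\sum_{z\in A}\ell_zH_z^{-2t}\le8(r+1)\sum_{y\in A'}\sum_{k\ge0}(2^kH_y)^{-2t}=\frac{8(r+1)}{1-4^{-t}}\sum_{y\in A'}H_y^{-2t}.
\]
By \eqref{eq:window}, $H_y^{-2t}\le|W_y|/(\kappa\wedge1)$, and \eqref{eq:weighted} follows. \qed

\end{document}
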